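# A short proof of the Melleray–Tsankov theorem on generic representations of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melleray and Tsankov proved that a generic representation of a countable unbounded abelian group in $U(\mathcal H)$, $\mathrm{Aut}(\mu)$ or $\mathrm{Iso}(\mathbb U)$ has extremely amenable closure, and that in the unitary case this closure is $L^0(\mathbb T)$. We give a short proof from textbook facts. It also covers their results on bounded groups and on centralizers. Two explicit formulas replace the Rokhlin lemma, the Gaussian construction, metric induction and the Pestov–Uspenskij approximation theorem.

## 1. Introduction

For a countable group $\Gamma$ and a Polish group $G$, the space $\mathrm{Hom}(\Gamma,G)\subseteq G^\Gamma$ is Polish. A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. We consider three groups $G$, with their usual Polish topologies:

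- the unitary group $U(\mathcal H)$ of a separable infinite-dimensional Hilbert space;
- the automorphism group $\mathrm{Aut}(\mu)$ of a standard atomless probability space $(X,\mu)$;
- the isometry group $\mathrm{Iso}(\mathbb U)$ of the Urysohn space.

Abelian groups are written additively. Let $\mathbb T=\mathbb R/\mathbb Z$, let $|t|$ be the distance from $t\in\mathbb T$ to $0$, and let $e$ be the standard isomorphism of $\mathbb T$ onto the unit circle.

Let $\Gamma$ be countable and abelian. If $\Gamma$ has finite exponent $N$, let $C$ be the subgroup of $\mathbb T$ of order $N$. Otherwise call $\Gamma$ *unbounded* and let $C=\mathbb T$. In both cases every character $\chi\in\widehat\Gamma$ takes values in $C$. Put
$$L=L^0([0,1],C),\qquad \|f\|=\int_0^1|f|.$$
This is the Polish group of measurable $C$-valued functions modulo null sets, with the topology of convergence in measure.

Call $\Gamma$ *admissible* if, for every $m\ge1$, the group $m\Gamma$ is trivial or infinite. Unbounded groups are admissible. A group of finite exponent is a direct sum of cyclic groups of prime power order. It is admissible exactly when, for each prime $p$ that occurs, the largest cyclic $p$-summand occurs infinitely often. This is condition $(*)$ of [MT], and $C$ is then the group called $H_\Gamma$ there.

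**Theorem A.** *For every countable group $\Gamma$ and every Polish group $G$, the set of $\pi\in\mathrm{Hom}(\Gamma,G)$ such that $\overline{\pi(\Gamma)}$ is extremely amenable is $G_\delta$.*

**Theorem B.** *Let $\Gamma$ be an admissible countable abelian group, and let $G$ be $U(\mathcal H)$, $\mathrm{Aut}(\mu)$ or $\mathrm{Iso}(\mathbb U)$.*

1. *The set of $\pi$ with $\overline{\pi(\Gamma)}\cong L$ is dense in $\mathrm{Hom}(\Gamma,G)$.*
2. *The set of $\pi$ such that $\overline{\pi(\Gamma)}$ is extremely amenable is a dense $G_\delta$.*
3. *If $G=U(\mathcal H)$, the set in (1) is comeager.*
4. *If $\Gamma$ is unbounded, then for comeager many $\pi$ the centralizer of $\pi(\Gamma)$ in $G$ is $\overline{\pi(\Gamma)}$.*

### Previous results

Theorems A and B(1)–(3) are due to Melleray and Tsankov [MT, §§3–6]. They proved B(4) for $\mathrm{Aut}(\mu)$ and $\mathrm{Iso}(\mathbb U)$ when $\Gamma$ is nontrivial and torsion-free. Using a theorem of Ageev, they also proved it for $\mathrm{Aut}(\mu)$ when $\Gamma$ contains $\mathbb Z$ [MT, §8]. The case $\Gamma=\mathbb Z$, $G=\mathrm{Aut}(\mu)$ of B(4) goes back to Chacon and Schwartzbauer [CS].

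Ageev [A] later proved the centralizer theorem in $\mathrm{Aut}(\mu)$ for all infinite countable abelian groups. Solecki [S] showed that B(3) fails for $\mathrm{Aut}(\mu)$. Recent papers [CL, CM] quote the results of [MT], and I know of no later simplification of the original proof.

### What is new

The contribution is the proof, which also gives B(4) under a weaker hypothesis than in [MT]. We keep the plan of [MT]: extreme amenability is a $G_\delta$ condition, and copies of $L$ occur densely. The steps change as follows.

| Step | In [MT] | Here |
|---|---|---|
| Dense ranges in $L$ | Three cases (non-torsion, unbounded torsion, bounded), then step-function approximation | One perturbation by one character |
| $\mathrm{Aut}(\mu)$ | Gaussian actions; density of conjugacy classes of free actions, which rests on the Rokhlin lemma | Formula (2.1) |
| $\mathrm{Iso}(\mathbb U)$ | The approximation theorem of [PU]; metric induction; $L^1$-spaces of maps | Formula (2.3) |
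| Theorem A | Quoted characterizations by oscillation stability | A direct colouring argument |
| B(3) | Finite-dimensional approximation; generic cyclicity; generic weak mixing | Deduced from the construction for B(1) and from B(2) |
| B(4) | Approximations with prescribed prime orders; a generalized Kuratowski–Ulam theorem | Boundaries of open sets are nowhere dense |

No result of [MT] is used. We also include a proof that $L$ is extremely amenable, which [MT] quotes.

### Background

We use Baire's theorem, the Stone–Weierstrass theorem, basic duality for abelian groups, and the following standard facts. An *embedding* of groups always means an embedding of topological groups.

**(F1)** An embedding of one Polish group in another has closed range.

**(F2)** All standard atomless probability spaces are isomorphic. In particular, $L^0(Y,C^n)\cong L^0(Y\times\{1,\dots,n\},C)\cong L$ for any such space $Y$ and any $n\geq1$.

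**(F3)** (Spectral theorem.) For a standard probability space $Y$, possibly with atoms, let $M_f$ be multiplication by $e\circ f$ on $L^2(Y)$. The map $f\mapsto M_f$ embeds $L^0(Y,C)$ in $U(L^2(Y))$. If $\Gamma$ is countable and abelian, every $\pi\in\mathrm{Hom}(\Gamma,U(\mathcal H))$ is unitarily equivalent to $\gamma\mapsto M_{\varphi(\gamma)}$ for some such $Y$ and some homomorphism $\varphi:\Gamma\to L^0(Y,C)$. We call this a *multiplication model* of $\pi$.

**(F4)** (Urysohn; Katětov–Uspenskij, see [U] or [P2, Ch. 5].) Every isometry between finite subsets of $\mathbb U$ extends to an element of $\mathrm{Iso}(\mathbb U)$. Every separable metric space $E$ embeds isometrically in $\mathbb U$ in such a way that there is a continuous homomorphism $\mathrm{Iso}(E)\to\mathrm{Iso}(\mathbb U)$ sending each isometry to an extension of itself. Both groups carry the topology of pointwise convergence.

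## 2. Density

**Lemma 1.** *If $\Gamma$ is admissible, the homomorphisms with dense range are dense in $\mathrm{Hom}(\Gamma,L)$.*

*Proof.* We first show that the characters with dense range in $C$ are dense in $\widehat\Gamma$. If $\chi(\Gamma)$ is not dense in $C$, it has finite order $m$, where $m\Gamma\ne0$. For such $m$ the group $m\Gamma$ is infinite. Its annihilator $\{\chi:m\chi=0\}$ is therefore a closed subgroup of infinite index in the compact group $\widehat\Gamma$, so it is nowhere dense. Baire's theorem gives the claim.

Now fix $\varphi\in\mathrm{Hom}(\Gamma,L)$, a finite set $F\subseteq\Gamma$, a function $f\in L$ and $\varepsilon>0$. By Baire's theorem again, it suffices to find $\psi\in\mathrm{Hom}(\Gamma,L)$ that is $\varepsilon$-close to $\varphi$ on $F$ and takes a value $\varepsilon$-close to $f$.

Choose $\theta\in C$ and $k\geq1$ such that $\{\theta,2\theta,\dots,k\theta\}$ is $\varepsilon/2$-dense in $C$. Choose a character $\chi$ with dense range in $C$ and with $|\chi(\gamma)|<\varepsilon/k$ for $\gamma\in F$. Then choose $\gamma_0$ with $|\chi(\gamma_0)-\theta|<\varepsilon/(2k)$. The first $k$ multiples of $\chi(\gamma_0)$ are $\varepsilon$-dense in $C$. So for each $y\in[0,1]$ there is a least $j(y)\in\{1,\dots,k\}$ with
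$$|\varphi(\gamma_0)(y)+j(y)\chi(\gamma_0)-f(y)|<\varepsilon.$$
The function $j$ is measurable, and
$$\psi(\gamma)(y)=\varphi(\gamma)(y)+j(y)\chi(\gamma)$$
is the required homomorphism. ∎

**Lemma 2.** *Let $\Gamma$ be any countable abelian group and $G$ one of the three groups. The representations $\rho\circ\varphi$, where $\varphi\in\mathrm{Hom}(\Gamma,L)$ and $\rho:L\to G$ is an embedding, are dense in $\mathrm{Hom}(\Gamma,G)$.*

*Proof.* Fix $\pi\in\mathrm{Hom}(\Gamma,G)$, a nonempty finite set $F\subseteq\Gamma$ and $\varepsilon>0$.

**The unitary group.** Let $A\subseteq\mathcal H$ be finite. By (F3), assume that $\mathcal H=L^2(Y)$ and $\pi(\gamma)=M_{\varphi(\gamma)}$. Regard functions on $Y$ as functions on the atomless space $Y'=Y\times[0,1]$. Choose a unitary $W:L^2(Y')\to L^2(Y)$ that is the identity on the finite-dimensional span of $A\cup\pi(F)A$. Then $\rho(f)=WM_fW^{-1}$ embeds $L^0(Y',C)\cong L$ in $U(\mathcal H)$, and $\rho(\varphi(\gamma))a=\pi(\gamma)a$ for $\gamma\in F$ and $a\in A$.

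**Measure-preserving transformations.** The idea is that a torus comes with ready-made Rokhlin towers. Let $\mathcal A$ be a finite family of measurable subsets of $X$. It suffices to approximate $\pi$ on generators of $\langle F\rangle$, so we may assume that $F=\{\gamma_1,\dots,\gamma_n\}$ and $\langle F\rangle=\bigoplus_i\langle\gamma_i\rangle$.

Let $N_i$ be the order of $\gamma_i$ if this is finite, and any integer greater than $1/\varepsilon$ otherwise. Send $\gamma_i$ to the element of $\mathbb T^n$ with $i$th coordinate $1/N_i$ and other coordinates $0$. Since $\mathbb T^n$ is divisible, this extends to a homomorphism $\varphi:\Gamma\to\mathbb T^n$. Its values lie in $C^n$, and we regard them as constant functions in $L^0(X,C^n)\cong L$.

Give $X\times\mathbb T^n$ the product of $\mu$ and Haar measure. For $f\in L^0(X,C^n)$ put
$$R_f(x,t)=(x,t+f(x)).$$
For $u\in L^2(X)$ and $k\in\mathbb Z^n$, composition with $R_f$ multiplies the function $u(x)e(k\cdot t)$ by $e(k\cdot f(x))$. These functions span a dense subspace of $L^2(X\times\mathbb T^n)$. Hence $R_f\to\mathrm{id}$ exactly when $f\to0$ in measure, and $f\mapsto R_f$ is an embedding.

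Representing $t$ in $[0,1)^n$, define $p:X\times\mathbb T^n\to X$ by
$$p(x,t)=\pi\Big(\sum_i\lfloor N_it_i\rfloor\gamma_i\Big)x.\tag{2.1}$$
This map preserves measure, by Fubini's theorem. Adding $\varphi(\gamma_i)$ to $t$ adds $\gamma_i$ to the sum in (2.1), unless $\gamma_i$ has infinite order and $t_i\ge1-1/N_i$. So for each $\gamma\in F$,
$$p\circ R_{\varphi(\gamma)}=\pi(\gamma)\circ p\quad\text{outside a set of measure less than }\varepsilon.\tag{2.2}$$

Let $\mathcal B$ be the finite algebra generated by $\mathcal A\cup\pi(F)\mathcal A$. Applying (F2) to each atom of $\mathcal B$, choose an isomorphism $W:X\times\mathbb T^n\to X$ with $W^{-1}B=p^{-1}B$ for all $B\in\mathcal B$. Put $\rho(f)=WR_fW^{-1}$. For $A\in\mathcal A$ and $\gamma\in F$, the set $\rho(\varphi(\gamma))A\,\triangle\,\pi(\gamma)A$ is the image under $WR_{\varphi(\gamma)}$ of
$$p^{-1}A\ \triangle\ (p\circ R_{\varphi(\gamma)})^{-1}(\pi(\gamma)A).$$
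By (2.2), it has measure less than $\varepsilon$.

**The Urysohn space.** Here we combine the Fréchet–Kuratowski embedding with McShane's infimum formula for Lipschitz functions. Let $A\subseteq\mathbb U$ be finite and nonempty, and put $B=A\cup\pi(F)A$. Let $\ell$ be the word length on $\Delta=\langle F\rangle$ with respect to $F\cup-F$.

Fix an injective homomorphism $\varphi:\Gamma\to L$. For example, take characters $\chi_1,\chi_2,\dots$ that separate points, and let $\varphi(\gamma)$ equal $\chi_k(\gamma)$ on $(2^{-k},2^{1-k}]$. Balls for $\ell$ are finite, so there is $\kappa>0$ with
$$\varepsilon\ell(\delta)+\kappa\|\varphi(\delta)\|\ge\operatorname{diam}B\qquad\text{for all }\delta\in\Delta\setminus\{0\}.$$
The group $L$ acts isometrically on $\ell^\infty(L\times B)$ by $(\tau_hu)(f,b)=u(f-h,b)$. For $x\in B$, define $\hat x\in\ell^\infty(L\times B)$ by
$$\hat x(f,b)=\inf_{\delta\in\Delta}\Big[d(x,\pi(\delta)b)+\varepsilon\ell(\delta)+\kappa\|f-\varphi(\delta)\|\Big].\tag{2.3}$$
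The term $\delta=0$ shows that $\hat x$ is bounded. We read off three properties.

(i) *The map $x\mapsto\hat x$ is isometric.* It is clearly $1$-Lipschitz. The choice of $\kappa$ gives $\hat x(0,b)=d(x,b)$, so $\hat x(0,y)-\hat y(0,y)=d(x,y)$ for $x,y\in B$.

(ii) *For $\gamma\in F$ and $a\in A$, we have $\|\tau_{\varphi(\gamma)}\hat a-\widehat{\pi(\gamma)a}\|_\infty\le\varepsilon$.* Indeed, replacing $\delta$ by $\delta-\gamma$ in the infimum gives
$$(\tau_{\varphi(\gamma)}\hat a)(f,b)=\inf_{\delta\in\Delta}\Big[d(\pi(\gamma)a,\pi(\delta)b)+\varepsilon\ell(\delta-\gamma)+\kappa\|f-\varphi(\delta)\|\Big],$$
and $|\ell(\delta-\gamma)-\ell(\delta)|\le1$.

(iii) *We have $\|\tau_h\hat x-\hat x\|_\infty\le\kappa\|h\|$. The function $v(f,b)=\|f\|$ satisfies $\|\tau_hv-v\|_\infty=\|h\|$.* The upper bounds follow from the triangle inequality, and the one for $v$ is attained at $f=0$.

Let $E$ be the union of the $L$-orbits of $v$ and of the points $\hat x$. By (iii), $E$ is separable and the action of $L$ on $E$ is continuous. By (F4), we may place $E$ inside $\mathbb U$ and extend this action to a continuous homomorphism $\rho:L\to\mathrm{Iso}(\mathbb U)$. It is an embedding, since $d(\rho(h)v,v)=\|h\|$.

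By (i) and (F4), after moving $E$ by an isometry of $\mathbb U$ and conjugating $\rho$, we may assume that $\hat x=x$ for all $x\in B$. Then (ii) says that $d(\rho(\varphi(\gamma))a,\pi(\gamma)a)\le\varepsilon$ for $\gamma\in F$ and $a\in A$. ∎

**Proof of Theorem B(1).** By Lemma 2, any nonempty open subset of $\mathrm{Hom}(\Gamma,G)$ contains some $\rho\circ\varphi$. The map $\varphi\mapsto\rho\circ\varphi$ is continuous, so by Lemma 1 we may take $\varphi$ with dense range. By (F1), $\overline{\rho(\varphi(\Gamma))}=\rho(L)\cong L$. ∎

## 3. Extreme amenability

In the next lemma, $\Gamma$ is any countable group, written multiplicatively, and $G$ is any Polish group. Fix a compatible right-invariant metric $d\le1$ on $G$. The lemma is a colouring version of Pestov's criterion for extreme amenability in terms of difference sets of syndetic sets [P1].

**Lemma 3.** *Let $\pi\in\mathrm{Hom}(\Gamma,G)$. The group $H=\overline{\pi(\Gamma)}$ fails to be extremely amenable if and only if there are $a_1,\dots,a_n\in\Gamma$, a rational $\varepsilon>0$ and a colouring $c:\Gamma\to\{1,\dots,n\}$ such that*
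$$c(g)=c(h)=i\ \Longrightarrow\ d(\pi(a_ig),\pi(h))\ge\varepsilon.\tag{3.1}$$

*Proof.* Suppose $H$ acts on a nonempty compact space $Z$ without a fixed point. Then every point of $Z$ is moved by some element of $\pi(\Gamma)$. By continuity and compactness, there are an open cover $U_1,\dots,U_n$ of $Z$, elements $a_i\in\Gamma$ and a rational $\varepsilon>0$ such that $kU_i\cap U_i=\emptyset$ whenever $k\in H$ and $d(\pi(a_i),k)<\varepsilon$. Fix $z\in Z$ and choose $c(g)$ with $\pi(g)z\in U_{c(g)}$. If $c(g)=c(h)=i$, then $\pi(hg^{-1})U_i$ meets $U_i$. Hence $d(\pi(a_i),\pi(hg^{-1}))\ge\varepsilon$, and right invariance gives (3.1).

Conversely, assume (3.1) and discard any unused colours. The $n$-tuples of $1$-Lipschitz functions $H\to[0,1]$ form a compact space under pointwise convergence. The group $H$ acts continuously on it by $(ku)(x)=u(xk)$. Define a point $u$ of this space by
$$u_i(x)=d\big(x,\pi(c^{-1}(i))\big).$$
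If $c(g)=i$, then $w=\pi(g)u$ satisfies $w_i(1)=0$ and $w_i(\pi(a_i))\ge\varepsilon$. The condition that this holds for some $i$ is closed. It therefore holds throughout the compact $H$-invariant set $\overline{\pi(\Gamma)u}$. A fixed point would be a tuple of constant functions, so this set contains none. ∎

**Proof of Theorem A.** For fixed $n$, $a_1,\dots,a_n$ and $\varepsilon$, the pairs $(\pi,c)$ satisfying (3.1) form a closed subset of $\mathrm{Hom}(\Gamma,G)\times\{1,\dots,n\}^\Gamma$. The second factor is compact, so the projection of this set to the first factor is closed. By Lemma 3, the set where extreme amenability fails is the union of these countably many closed sets. ∎

The next lemma is due to Glasner [G] and, independently, Furstenberg and Weiss. The proof is the concentration argument of Gromov and Milman [GM], in a form that needs only a variance bound.

**Lemma 4.** *The group $L$ is extremely amenable.*

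*Proof.* Let $K_{q,m}$ be the finite group of those $f\in L$ that satisfy $qf=0$ and are constant on each interval $[(j-1)/m,j/m)$. The union $\Lambda$ of these groups is a countable dense subgroup of $L$. Suppose (3.1) holds for the inclusion $\Lambda\to L$. Choose $q$ and $m>n^2/\varepsilon^2$ such that $K=K_{q,m}$ contains $a_1,\dots,a_n$.

Some set $S=K\cap c^{-1}(i)$ has at least $|K|/n$ elements. The function $u(f)=d(f,S)$ vanishes on $S$ and is at least $\varepsilon$ on $a_i+S$. So, for independent uniformly distributed $f,f'\in K$,
$$\operatorname{Var}u(f)=\tfrac12\,\mathbb E\,(u(f)-u(f'))^2\ge\varepsilon^2/n^2.$$
On the other hand, the $m$ values of $f$ are independent, and changing one of them changes $u(f)$ by at most $1/m$. Revealing them one at a time writes $u(f)-\mathbb Eu(f)$ as a sum of $m$ orthogonal martingale differences, each bounded by $1/m$. Thus $\operatorname{Var}u(f)\le1/m$, a contradiction. ∎

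**Proof of Theorem B(2).** The set is $G_\delta$ by Theorem A. It is dense by B(1) and Lemma 4. ∎

## 4. The unitary group

**Proof of Theorem B(3).** Take a multiplication model $(Y,\varphi)$ of $\pi$. Since $\Gamma$ is countable, we can write $\varphi(\gamma)(y)=\chi_y(\gamma)$ for a measurable map $y\mapsto\chi_y\in\widehat\Gamma$. For Borel $f:\widehat\Gamma\to C$, let $\pi[f]$ be multiplication by $e(f(\chi_y))$.

Suppose $f$ is continuous. By Stone–Weierstrass, for any $\eta>0$ the function $e\circ f$ is uniformly within $\eta$ of a finite sum $\chi\mapsto\sum c_\gamma e(\chi(\gamma))$. Then $\|\pi[f]-\sum c_\gamma\pi(\gamma)\|\le\eta$ for every $\pi$. So $\pi[f]$ is independent of the model and depends continuously on $\pi$. Following [MT], consider
$$\mathcal R=\{\pi:\ \pi[f]\in\overline{\pi(\Gamma)}\text{ for all continuous }f:\widehat\Gamma\to C\}.$$

The set $\mathcal R$ is $G_\delta$. Indeed, it suffices to test a countable uniformly dense set of functions $f$. For each of them, the condition says that for every $k$ there is $\gamma$ with $d(\pi[f],\pi(\gamma))<1/k$.

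The set $\mathcal R$ is also dense. Each unitary representation constructed in the proof of B(1) has a multiplication model in which $\overline{\pi(\Gamma)}$ consists of all the operators $M_h$ with $h\in L^0(Y',C)$. Every $\pi[f]$ is such an operator.

By B(2), it remains to show that $\overline{\pi(\Gamma)}\cong L$ when $\pi\in\mathcal R$ and $\overline{\pi(\Gamma)}$ is extremely amenable. We may assume $C\neq0$. Let $\nu$ be the distribution of $\chi_y$. The map $f\mapsto\pi[f]$ embeds $L^0(\widehat\Gamma,\nu,C)$ as a closed subgroup of $U(\mathcal H)$ containing $\pi(\Gamma)$.

Continuous functions are dense in $L^0(\widehat\Gamma,\nu,C)$. For $C=\mathbb T$, lift a given function to a bounded real function and approximate in $L^1(\nu)$. For finite $C$, the space $\widehat\Gamma\subseteq C^\Gamma$ is zero-dimensional, so finite Borel partitions are approximated in measure by clopen ones. Since $\pi\in\mathcal R$, it follows that
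$$\overline{\pi(\Gamma)}\cong L^0(\widehat\Gamma,\nu,C).$$
If $\nu$ had an atom, evaluation at that atom would let this group act on $C$ by translations, without a fixed point. So $\nu$ is atomless, and (F2) gives $\overline{\pi(\Gamma)}\cong L$. ∎

## 5. Centralizers

**Proof of Theorem B(4).** For $V$ in a countable base of $G$, let $O_V$ be the open set $\{\pi:\pi(\Gamma)\cap V\ne\emptyset\}$. We claim that if some $g\in V$ commutes with $\pi(\Gamma)$, then $\pi\in\overline{O_V}$.

The pair $(\pi,g)$ defines a representation of $\Gamma\times\mathbb Z$, and $C=\mathbb T$ for both $\Gamma$ and $\Gamma\times\mathbb Z$. Let $O$ be an open neighbourhood of $\pi$. Lemma 2, applied to $\Gamma\times\mathbb Z$, gives an embedding $\rho:L\to G$, a homomorphism $\varphi:\Gamma\to L$ and an element $f\in L$ with $\rho\circ\varphi\in O$ and $\rho(f)\in V$. By Lemma 1, we may take $\varphi$ with dense range. Then $\rho(\varphi(\Gamma))$ meets $V$, so $O$ meets $O_V$. This proves the claim.

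Each set $\overline{O_V}\setminus O_V$ is nowhere dense, so comeager many $\pi$ lie in none of them. For such $\pi$, the claim shows that every basic open set meeting the centralizer of $\pi(\Gamma)$ also meets $\pi(\Gamma)$. The centralizer is therefore contained in $\overline{\pi(\Gamma)}$. The reverse inclusion holds because $\Gamma$ is abelian. ∎
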